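\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator*{\med}{med}

\title{A variational proof of crystallization for the Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berggren and Borodin showed that the doubly periodic Aztec diamond crystallizes when its tropical curve is smooth. As the temperature tends to zero, the limit shape tends to a piecewise linear function determined by a Kirchhoff problem, and the facets of that function are already present at small positive temperature. Their proof follows meromorphic differentials along a degenerating family of spectral curves.

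We derive the tropical limit shape, its arctic curve and the persistence of its facets from the variational principle alone, without Riemann surfaces. The proof uses convexity and a count of sign changes on a triangulated rectangle. It also gives uniform convergence and a closed formula for the limit.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

Random dimer covers of a large Aztec diamond with doubly periodic edge weights concentrate near a deterministic limit shape, which consists of flat facets and a curved part. Berggren--Borodin~\cite{BB24} raised the weights to a power~$\beta$ and proved that, for generic weights, the curved part disappears as~$\beta\to\infty$.

Their argument starts from the exact solution of the model at fixed~$\beta$~\cite{BB23}, which expresses the limit shape as a contour integral of an imaginary normalized differential on a Harnack curve. The limit~$\beta\to\infty$ is then taken using Mikhalkin's theorem on the convergence of amoebas~\cite{Mik04} and Lang's theorems on degenerations of such differentials~\cite{Lan20}. Ichikawa~\cite{Ich26} has since reproved and extended Lang's convergence results by Schottky uniformization, and Berggren--Borodin--George~\cite[Appendix A]{BBG26} have carried the computation of the tropical arctic curve over to a non-smooth example.

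The purpose of this paper is to show that crystallization requires neither the exact solution nor a degeneration theorem. The limit shape minimizes a convex functional. After division by~$\beta$, the integrand is within~$O(1/\beta)$ of a piecewise linear function, and the resulting piecewise linear problem can be solved by hand.

\subsection{The dimer model and its crystal}\label{sec:results}

We draw the square lattice rotated by~$\pi/4$, with positive edge weights~$\nu$ of horizontal period~$\ell$ and vertical period~$k$. A dimer cover~$\mathcal D$ of the Aztec diamond of size~$k\ell n$ has probability proportional to~$\e^{\beta\cE(\mathcal D)}$, where~$\cE(\mathcal D)$ is the sum of~$\log\nu$ over its edges. The diamond consists of~$kn\times \ell n$ fundamental domains. We use the fundamental domain as the unit of position, and divide positions and heights by~$n$. The diamond then becomes the rectangle~$D$ below, and we normalize the height function so that its limiting boundary values are~$p_1p_2$ and its slopes lie in~$N$:
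\[
D=(0,k)\times(0,\ell),\qquad N=[0,\ell]\times[0,k],\qquad \cN=N\cap\ZZ^2.
\]
The limit shape, obtained as~$n\to\infty$, is denoted by~$h_\beta$. Appendix~\ref{app:dictionary} translates these conventions into those of~\cite{BB24}.

A dimer cover of the fundamental domain, wrapped on a torus, has a slope~$\mu\in\cN$, which is its height change over the two periods. Let~$\cE^*(\mu)$ be the largest value of~$\cE$ among such covers of slope~$\mu$. Set
\[
P_t(X)=\max_{\mu\in\cN}\big(\mu\cdot X+\cE^*(\mu)\big),\qquad
\sigma_t(s)=\sup_{X\in\RR^2}\big(s\cdot X-P_t(X)\big),\quad s\in N.
\]
The \emph{cell}~$C_\mu$ is the convex set of~$X$ at which~$\mu$ attains the maximum, and the \emph{tropical curve} is the union of the boundaries of the cells. As in~\cite{BB24}, we assume throughout that this curve is \emph{smooth}: the maximal domains of linearity of~$\sigma_t$ are~$2k\ell$ triangles of area~$1/2$. They form a triangulation~$\cT$ of~$N$ with vertex set~$\cN$. Every cell then has non-empty interior, and~$\sigma_t=-\cE^*$ on~$\cN$.

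An edge~$e=\mu\lambda$ of~$\cT$ is dual to the edge~$e^*=C_\mu\cap C_\lambda$ of the tropical curve, which is perpendicular to~$e$. If~$e$ is an interior edge, then~$e^*$ is bounded, and we put~$l(e)=|e^*|/|e|$. Let~$f:\cN\to\RR$ be the unique solution of the Kirchhoff problem
\begin{equation}\label{eq:kirchhoff}
\sum_{\lambda\sim\mu}l(\mu\lambda)\big(f(\lambda)-f(\mu)\big)=0\quad\text{for }\mu\notin\partial N,
\qquad f(\mu)=\mu_1\mu_2\quad\text{for }\mu\in\partial N,
\end{equation}
extended linearly to each triangle~$T$ of~$\cT$. Define
\[
L_\mu(p)=\mu\cdot p-f(\mu),\qquad \Psi(T)=\nabla f|_T,\qquad \cV=\{\Psi(T):T\text{ a triangle of }\cT\}.
\]
Thus~$\Psi(T)$ is the point where the three functions~$L_\mu$,~$\mu\in T$, agree.

\begin{definition}\label{def:regions}
List the neighbors~$\lambda$ of~$\mu$ in their order around~$\mu$: cyclically if~$\mu$ is an interior vertex, and from one boundary edge to the other if not. Let~$Z_\mu(p)$ be the number of sign changes in the sequence~$L_\lambda(p)-L_\mu(p)$, with zeros skipped. Let~$z_\mu$ be~$2$ at interior vertices,~$0$ at the corners of~$N$, and~$1$ at the other boundary vertices. We set
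\[
R_\mu=\{p\in D\setminus\cV:Z_\mu(p)=z_\mu+2\},
\]
and call~$D\setminus\bigcup_\mu R_\mu$ the \emph{tropical arctic curve}.
\end{definition}

Writing~$\med$ for the median of three numbers, we put
\begin{equation}\label{eq:median}
h_t(p)=\frac12\Big(\sum_{T}\med_{\mu\in T}L_\mu(p)-\sum_{\mu\in\cN}z_\mu L_\mu(p)\Big).
\end{equation}
This function is continuous and piecewise linear. For~$k=\ell=1$ it equals~$\max(0,p_1+p_2-1)$ or~$\min(p_1,p_2)$ on~$D$, depending on which diagonal of~$N$ belongs to~$\cT$. The main theorem is the following.

\begin{theorem}\label{thm:shape}
The sets~$R_\mu$ are open and disjoint, their union is dense in~$D$, and~$h_t=L_\mu$ on~$R_\mu$. As~$\beta\to\infty$, the limit shape~$h_\beta$ converges to~$h_t$ uniformly on~$\overline D$.
\end{theorem}

The next theorem locates the ridges of the crystal.

\begin{theorem}\label{thm:arctic}
The set~$\cV$ lies in~$\overline D$. The closure of the tropical arctic curve is the union of the segments~$[\Psi(T),\Psi(T')]$ over all pairs of adjacent triangles, and its set of vertices is~$\cV$.
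\end{theorem}

Finally, the facets are exactly flat before the limit is taken.

\begin{theorem}\label{thm:facets}
Every~$p\in R_\mu$ has a neighborhood~$U$ such that, for all sufficiently large~$\beta$, the function~$h_\beta$ is affine with gradient~$\mu$ on~$U$. Consequently, for such~$\beta$, the local statistics at each point of~$U$ converge, as~$n\to\infty$, to the ergodic translation-invariant Gibbs measure of slope~$\mu$.
\end{theorem}

These statements contain Theorems~1.1, 1.2, 1.3, 1.5 and~3.14 of~\cite{BB24}, under the same hypothesis. That paper also proves that smoothness is generic and finds the limit of the Gibbs measures themselves. Those are separate results, which we neither use nor revisit.

\subsection{Convex duality and planar comparison}

To prove Theorem~\ref{thm:shape}, we show that~$h_t$ minimizes~$\int_D\sigma_t(\nabla h)$ by exhibiting a divergence-free field of subgradients. Its potential is a critical value of the tropical action function of~\cite{BB24}. Inside each facet there are two such critical values, and the gap between them gives enough freedom to prove that the minimizer is unique and stable. To prove Theorem~\ref{thm:facets}, we show that if~$h_\beta$ were not flat near~$p$, then a superlevel set and a disjoint sublevel set would each join two opposite corners of~$D$, which is impossible.

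The variational principle is the only substantial input, apart from the last sentence of Theorem~\ref{thm:facets}. There, as in~\cite{BB24}, we quote the fixed-temperature local limit theorem.

Several ideas are borrowed. The objects~$f$,~$\Psi$ and~$R_\mu$ come from~\cite{BB24}. Lemma~\ref{lem:count} is the count of zeros in~\cite[Lemma~3.7]{BB24}, reproved on the triangulation, and the description of the arctic curve is deduced from it much as in that paper. Such counts also appear in the proof of Tutte's embedding theorem by Gortler--Gotsman--Thurston~\cite{GGT06}. Bobenko--Bobenko~\cite{BoB24} certified the limit shape at positive temperature by extending a conjugate potential into the facets, and Lemma~\ref{lem:field} is a piecewise linear counterpart of their construction. The harmonicity of the intercepts~$f(\mu)$ parallels the tangent plane method of Kenyon--Prause~\cite{KP22}. Following the components of level sets to the boundary is a classical device for planar variational problems; see De Silva--Savin~\cite{DS10} for random surfaces.

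\subsection*{Outline of the paper}
Section~\ref{sec:background} states the two quoted theorems and estimates the surface tension. Section~\ref{sec:shape} proves Theorems~\ref{thm:shape} and~\ref{thm:arctic}. Section~\ref{sec:facets} proves Theorem~\ref{thm:facets}.

\section{Background}\label{sec:background}

\subsection{Previous results at fixed temperature}

The characteristic polynomial of the model has the form
\[
P_\beta(z,w)=\sum_{\mu\in\cN}\pm\, a_\mu z^{\mu_1}w^{\mu_2},
\]
where~$a_\mu$ is the sum of~$\e^{\beta\cE}$ over the covers of the fundamental domain with slope~$\mu$, see~\cite[Proposition~3.1]{KOS06}. Let~$\beta\rho_\beta(X)$ be the mean of~$\log|P_\beta|$ over the torus~$|z|=\e^{\beta X_1}$,~$|w|=\e^{\beta X_2}$. The function~$\rho_\beta$ is the rescaled Ronkin function, and it is convex. The surface tension, divided by~$\beta$, is the convex function
\[
\sigma_\beta(s)=\sup_{X\in\RR^2}\big(s\cdot X-\rho_\beta(X)\big),\qquad s\in N.
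\]
Let~$\cH$ be the set of Lipschitz functions~$h$ on~$\overline D$ with~$\nabla h\in N$ almost everywhere and~$h(p)=p_1p_2$ on~$\partial D$. Write~$E_\beta(h)=\int_D\sigma_\beta(\nabla h)$ and~$E_t(h)=\int_D\sigma_t(\nabla h)$.

\begin{theorem}[Variational principle; \cite{CKP01}, {\cite[Theorem~3.6 and Section~6]{KOS06}}, {\cite[Theorem~1]{Kuc17}}]\label{thm:variational}
For each~$\beta>0$, the rescaled height function converges in probability to a function~$h_\beta\in\cH$, and~$h_\beta$ minimizes~$E_\beta$ on~$\cH$.
\end{theorem}

The next result is used only to pass from the first sentence of Theorem~\ref{thm:facets} to the second.

\begin{theorem}[{\cite[Section~4, Corollary~4.26]{BB23}}, with the relaxed hypotheses of~{\cite[Proposition~28]{BdT24}}]\label{thm:local}
Fix~$\beta$, and suppose that for every~$\mu\in\cN$ the function~$\rho_\beta$ is affine with gradient~$\mu$ on some open set. Then~$D$ is partitioned into a rough region where~$\nabla h_\beta\notin\cN$, the boundary of that region, and frozen or smooth regions~$R_{\beta,\mu}$,~$\mu\in\cN$, where~$\nabla h_\beta=\mu$. At each point of~$R_{\beta,\mu}$ the local statistics converge to the ergodic translation-invariant Gibbs measure of slope~$\mu$.
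\end{theorem}

\subsection{The surface tension at low temperature}

The definitions of~$\sigma_t$ and~$C_\mu$ give
\begin{equation}\label{eq:subgradient}
\sigma_t(s)\geq\sigma_t(\mu)+X\cdot(s-\mu),\qquad s\in N,\ X\in C_\mu.
\end{equation}
The following lemma rests on the usual dominant monomial argument, cf.~\cite{FPT00}.

\begin{lemma}\label{lem:tension}
\begin{enumerate}
\item[(a)] Let~$X$ be an interior point of~$C_\mu$. For large~$\beta$, the function~$\rho_\beta$ is affine with gradient~$\mu$ near~$X$, and~$\sigma_\beta(s)\geq\sigma_\beta(\mu)+X\cdot(s-\mu)$ for all~$s\in N$.
\item[(b)] There is a constant~$K$ such that~$|\sigma_\beta-\sigma_t|\leq K/\beta$ on~$N$ for large~$\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let~$M$ be the number of covers of the fundamental domain, so that~$1\leq a_\mu\e^{-\beta\cE^*(\mu)}\leq M$. For large~$\beta$, on the tori over a neighborhood of~$X$, we have~$P_\beta=\pm a_\mu z^{\mu_1}w^{\mu_2}(1+Q)$ with~$|Q|\leq1/2$. The mean of~$\log(1+Q)$ is the constant term of its Laurent series, so it is the same on all these tori. Hence~$\rho_\beta$ is affine with gradient~$\mu$ near~$X$. By convexity,~$\sigma_\beta(\mu)=\mu\cdot X-\rho_\beta(X)$, and~(a) follows.

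The same identity gives~$\sigma_\beta(\mu)\leq-\cE^*(\mu)+\beta^{-1}\log2$. Convexity on each triangle of~$\cT$ then gives~$\sigma_\beta\leq\sigma_t+\beta^{-1}\log 2$ on~$N$. In the other direction, the triangle inequality gives~$\rho_\beta\leq P_t+\beta^{-1}\log M$, and so~$\sigma_\beta\geq\sigma_t-\beta^{-1}\log M$.
\end{proof}

\section{The tropical arctic curve and limit shape}\label{sec:shape}

\subsection{Sign changes and the tropical arctic curve}

Let~$J$ be the counterclockwise rotation by~$\pi/2$. When~$\partial C_\mu$ is traversed with~$C_\mu$ on the right, the edge dual to~$\mu\lambda$ has direction~$\eta=J^{-1}(\lambda-\mu)$. For interior~$\mu$ this boundary is a closed polygon, so~$\sum_{\lambda\sim\mu}l(\mu\lambda)(\lambda-\mu)=0$. Together with~\eqref{eq:kirchhoff}, this gives
\begin{align}
\sum_{\lambda\sim\mu}l(\mu\lambda)\big(L_\lambda(p)-L_\mu(p)\big)&=0,&&\mu\notin\partial N,\label{eq:harmonic}\\
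L_\mu(p)&=p_1p_2-(p_1-\mu_2)(p_2-\mu_1),&&\mu\in\partial N.\label{eq:boundary}
\end{align}

We call the corners~$(0,0)$ and~$(k,\ell)$ of~$D$ \emph{positive}, and the other two \emph{negative}. To a corner~$c=(c_1,c_2)$ of~$D$ we attach the corner~$\hat c=(c_2,c_1)$ of~$N$, called \emph{low} if~$c$ is positive and \emph{high} if~$c$ is negative. For~$p\in D$, formula~\eqref{eq:boundary} shows that~$\mu\mapsto L_\mu(p)$ increases strictly along each side of~$N$, from its low corner to its high corner. It also shows that~$L_{\hat c}(p)=p_1p_2$ on the two sides of~$D$ through~$c$.

An edge~$\mu\lambda$ is \emph{flat} at~$p$ if~$L_\mu(p)=L_\lambda(p)$, and~$p$ is \emph{generic} if no edge is flat. Each edge is flat on a line. For the boundary edges these are the four lines containing the sides of~$D$, which we call the \emph{side lines}.

Let~$e=\mu\lambda$ be an interior edge, with triangles~$T=\mu\lambda\kappa$ and~$T'=\mu\lambda\kappa'$. Let~$I_e$ be the open segment between~$\Psi(T)$ and~$\Psi(T')$; it is empty if they coincide. Along the line where~$e$ is flat, the functions~$L_\kappa-L_\mu$ and~$L_{\kappa'}-L_\mu$ vanish at~$\Psi(T)$ and~$\Psi(T')$, respectively. They are strictly monotone in opposite directions, because~$\kappa$ and~$\kappa'$ lie on opposite sides of~$e$. Hence
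\begin{equation}\label{eq:segment}
I_e=\big\{L_\mu=L_\lambda\big\}\cap\big\{(L_\kappa-L_\mu)(L_{\kappa'}-L_\mu)>0\big\}.
\end{equation}

\begin{lemma}\label{lem:count}
Suppose that~$p$ lies neither in~$\cV$ nor on a side line.
\begin{enumerate}
\item[(a)] If~$p\in D$, then~$p$ lies in exactly one of the sets~$R_\mu$ and~$I_e$, and~$Z_\mu(p)=z_\mu$ whenever~$p\notin R_\mu$.
\item[(b)] If~$p\notin D$, then~$Z_{\hat c}(p)=1$ for the two corners~$c$ such that exactly one side line through~$c$ separates~$p$ from~$D$. At all other vertices,~$Z_\mu(p)=z_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
No boundary edge is flat, and no triangle has two flat edges. A triangle without a flat edge produces one sign change, at the vertex with the median value. By~\eqref{eq:segment}, the two triangles on a flat edge~$e$ produce one sign change at each end of~$e$ if~$p\notin I_e$, and none if~$p\in I_e$. Therefore
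\[
\sum_\mu Z_\mu(p)+2\,\#\{e:p\in I_e\}=2k\ell=\sum_\mu z_\mu+2.
\]
At an interior vertex both signs occur by~\eqref{eq:harmonic}, so~$Z_\mu$ is even and at least~$2$. At a boundary vertex the parity of~$Z_\mu$ is determined by the two boundary edges, hence by~\eqref{eq:boundary}. It is odd at the non-corner vertices. At the corners it is even, except at the two corners named in~(b) when~$p\notin D$. So~$Z_\mu\geq z_\mu$ for all~$\mu$, and these parities leave only the stated ways to distribute the excess of~$2$.
\end{proof}

Strict signs persist under small changes of~$p$. Thus the sets~$R_\mu$ are open and disjoint, and they contain every generic point of~$D$.

\begin{lemma}\label{lem:crossing}
Let~$e=\mu\lambda$ and~$p\in I_e$. Then~$p\in D$, and near~$p$ one side of~$I_e$ lies in~$R_\mu$ and the other in~$R_\lambda$.
\end{lemma}
\begin{proof}
By~\eqref{eq:segment} we may assume that~$L_\kappa,L_{\kappa'}>L_\mu=L_\lambda$ at~$p$; the other case is symmetric. Let~$q\notin\cV$ be close to~$p$ and off the side lines, with~$L_\lambda(q)<L_\mu(q)$. Around~$\mu$, the consecutive neighbors~$\kappa,\lambda,\kappa'$ have signs~$+,-,+$ at~$q$. If~$\mu$ is interior, then~\eqref{eq:harmonic} at~$p$ provides a further neighbor with sign~$-$. In every case~$Z_\mu(q)\geq\max(2,z_\mu+1)$, so Lemma~\ref{lem:count} forces~$q\in R_\mu$. Likewise, the points on the other side lie in~$R_\lambda$. In particular all generic points near~$p$ lie in~$D$, and so~$p\in D$.
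\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arctic}]
Let~$p\in\cV$, and let~$N_p$ be the union of the triangles with~$\Psi(T)=p$. Since~$f$ is not affine,~$N_p\neq N$. Each interior edge~$e$ on the boundary of~$N_p$ gives a non-empty segment~$I_e\subset D$ ending at~$p$. Hence~$p\in\overline D$. By Lemma~\ref{lem:count}(a), the tropical arctic curve is~$(\cV\cap D)\cup\bigcup_eI_e$, so its closure is the stated union.

If~$p\in\cV\cap D$, no boundary edge of~$\cT$ is flat at~$p$. Then all edges bounding~$N_p$ are interior, and they are not all parallel. Thus non-parallel segments end at~$p$. Any point of the curve outside~$\cV$ lies on exactly one~$I_e$, so the curve is straight near it. Hence the vertices, including the endpoints on~$\partial D$, are the points of~$\cV$.
\end{proof}

\begin{proposition}\label{prop:admissible}
We have~$h_t=L_\mu$ on~$R_\mu$, and~$h_t\in\cH$.
\end{proposition}
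\begin{proof}
At a generic point,~$\mu$ has the median value in exactly~$Z_\mu$ triangles, so~$2h_t=\sum_\mu(Z_\mu-z_\mu)L_\mu$. By Lemma~\ref{lem:count}(a) and continuity,~$h_t=L_\mu$ on~$R_\mu$. In particular~$\nabla h_t\in N$ almost everywhere in~$D$. Just outside the side of~$D$ with endpoints~$c$ and~$c'$, Lemma~\ref{lem:count}(b) gives~$2h_t=L_{\hat c}+L_{\hat c'}$. Both terms equal~$p_1p_2$ on that side.
\end{proof}

\subsection{A divergence-free field of subgradients}

For~$p\in D$, let~$F_p$ be a continuous function on the tropical curve such that, on the edge dual to~$\mu\lambda$, its derivative along~$\eta=J^{-1}(\lambda-\mu)$ is~$L_\lambda(p)-L_\mu(p)$. Such a function exists because, by~\eqref{eq:harmonic}, its increments around each bounded cell add up to zero. The prescribed derivative equals~$p\cdot J\eta-f(\lambda)+f(\mu)$, so we can choose the additive constant to make
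\begin{equation}\label{eq:action}
F_p(X)=p\cdot JX-f_t(X),
\end{equation}
with~$f_t$ independent of~$p$. This is the tropical action function of~\cite{BB24}. By construction,~$Z_\mu(p)$ counts the local extrema of~$F_p$ along~$\partial C_\mu$.

\begin{lemma}\label{lem:field}
Let~$p_0\in R_\mu$ and let~$X$ be an interior point of~$C_\mu$. There is a Lipschitz function~$\phi$ on~$\overline D$ such that the field~$\xi=J^{-1}\nabla\phi$ equals~$X$ near~$p_0$ and, for every~$\kappa\in\cN$, lies in~$C_\kappa$ almost everywhere on~$R_\kappa$.
\end{lemma}
\begin{proof}
For~$p\in R_\kappa$, let~$\phi^+(p)$ be the smallest local maximum value of~$F_p$ along~$\partial C_\kappa$, and let~$\phi^-(p)$ be the largest local minimum value. There are four alternating extrema on a closed polygon, or two or three on an unbounded one. In each case every maximum is adjacent to every minimum, so~$\phi^-(p)<\phi^+(p)$.

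Since~$p$ lies in no~$I_e$, each flat edge at~$\kappa$ lies between two opposite signs. So each extremum is attained at a vertex or along one edge. When~$p$ moves slightly, it stays at that vertex or on that edge, and no new extremum appears. Hence~$\phi^\pm$ are continuous on~$R_\kappa$.

Now let~$q$ approach a point~$p\in I_e$ from either side. The signs in the proof of Lemma~\ref{lem:crossing} show that the two ends of~$e^*$ are a local maximum and a local minimum of~$F_q$ on the relevant cell. So~$\phi^-(q)$ and~$\phi^+(q)$ lie between the values of~$F_q$ at these ends. Both therefore tend to the constant value of~$F_p$ on~$e^*$. Thus~$\phi^\pm$ extend continuously to~$D\setminus\cV$, and they agree on the tropical arctic curve.

Choose an affine function~$A$ with~$\nabla A=JX$ and~$\phi^-(p_0)<A(p_0)<\phi^+(p_0)$. Put
\[
\phi=\med(\phi^-,A,\phi^+)\ \text{ on }R_\mu,\qquad \phi=\phi^+\ \text{ elsewhere}.
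\]
Then~$\phi$ is continuous on~$D\setminus\cV$ and equals~$A$ near~$p_0$. At each point it agrees with~$A$ or with one of the finitely many affine functions~$p\mapsto F_p(Y)$, where~$Y$ is a vertex of the tropical curve. It is therefore piecewise affine, and it extends to a Lipschitz function on~$\overline D$. By~\eqref{eq:action}, almost everywhere on~$R_\kappa$ the field~$\xi$ is a vertex of~$C_\kappa$ or, if~$\kappa=\mu$, possibly the point~$X$.
\end{proof}

\subsection{The zero-temperature limit}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Only the convergence remains to be proved. Fix~$p_0\in R_\mu$ and a disc in~$C_\mu$ with center~$X$ and radius~$r>0$. Take~$\xi$ from Lemma~\ref{lem:field}, and a disc~$U\subset R_\mu$ around~$p_0$ on which~$\xi=X$.

Let~$h\in\cH$. The field~$\xi$ is divergence-free and~$h-h_t$ vanishes on~$\partial D$, so
\[
E_t(h)-E_t(h_t)=\int_D\Big(\sigma_t(\nabla h)-\sigma_t(\nabla h_t)-\xi\cdot(\nabla h-\nabla h_t)\Big).
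\]
By~\eqref{eq:subgradient} the integrand is non-negative. On~$U$ it is at least~$r|\nabla h-\mu|$, since~\eqref{eq:subgradient} holds for every point within distance~$r$ of~$X$. Take~$h=h_\beta$. Lemma~\ref{lem:tension}(b) and Theorem~\ref{thm:variational} give
\[
r\int_U|\nabla h_\beta-\mu|\leq E_t(h_\beta)-E_t(h_t)\leq E_\beta(h_\beta)-E_\beta(h_t)+\frac{2Kk\ell}{\beta}\leq\frac{2Kk\ell}{\beta}.
\]
The set~$\cH$ is compact in the uniform norm, and by this estimate every limit point~$h$ of~$h_\beta$ has gradient~$\mu$ on~$U$. As~$p_0$ and~$\mu$ were arbitrary,~$\nabla h=\nabla h_t$ almost everywhere. The boundary values agree, so~$h=h_t$.
\end{proof}

\section{Persistence of the facets}\label{sec:facets}

\subsection{Level sets of the tropical limit shape}

For a fixed~$p$, we call a path in~$\cT$ \emph{descending} or \emph{ascending} if~$\kappa\mapsto L_\kappa(p)$ strictly decreases or strictly increases along it.

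\begin{lemma}\label{lem:paths}
Let~$p\in R_\mu$. There is a descending path from~$\mu$ to each low corner other than~$\mu$, and an ascending path from~$\mu$ to each high corner other than~$\mu$.
\end{lemma}
\begin{proof}
Any descending step can be continued to a descending path ending at a low corner: use~\eqref{eq:harmonic} at interior vertices and~\eqref{eq:boundary} at boundary vertices. Likewise, any ascending step can be continued to a high corner.

Choose~$z_\mu+2$ neighbors of~$\mu$ with cyclically alternating signs if~$\mu$ is interior, and~$z_\mu+3$ neighbors with alternating signs otherwise. Continue each of these steps to a corner. Suppose two of the descending paths meet again after~$\mu$. Up to their first meeting they form a cycle on which~$L_\kappa(p)\leq L_\mu(p)$, and this cycle encloses one of the chosen neighbors with sign~$+$. The ascending path through that neighbor cannot meet the cycle, so it cannot reach~$\partial N$, a contradiction. Thus the descending paths end at different corners, and so do the ascending ones.

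If~$\mu$ is not a corner, there are two paths of each kind. If~$\mu$ is a low corner, the signs are~$+,-,+$, and if it is a high corner, they are~$-,+,-$. In all cases every required corner is reached.
\end{proof}

\begin{lemma}\label{lem:separation}
Let~$p\in R_\mu$, and let~$c$ be a positive corner with~$\hat c\neq\mu$. Then~$\mu$ has a neighbor~$\lambda$ such that~$L_\lambda(p)<L_\mu(p)$ and no path in~$\{q\in\overline D:h_t(q)>L_\lambda(q)\}$ joins~$p$ to~$c$. For a negative corner, the same holds with both inequalities reversed.
\end{lemma}
\begin{proof}
Let~$\lambda$ be the second vertex of a descending path from~$\mu$ to~$\hat c$. For a low corner~$\omega$, let~$O_\omega$ be the set of~$q\in\overline D$ for which~$\lambda$ is joined to~$\omega$ by a path whose vertices all satisfy~$L_\kappa(q)<h_t(q)$. These two sets are open in~$\overline D$.

They cover~$\{h_t>L_\lambda\}$. Indeed, at a generic~$q\in D$ there is a descending path, possibly trivial, from~$\lambda$ to a low corner. Taking limits, for every~$q\in\overline D$ there is a path from~$\lambda$ to a low corner on which~$L_\kappa(q)\leq L_\lambda(q)$.

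They are also disjoint. Otherwise both contain a generic point~$q\in D$, and the low corners are joined by a path on which~$L_\kappa(q)<h_t(q)$. By Lemma~\ref{lem:paths}, the high corners are joined by a path on which~$L_\kappa(q)\geq h_t(q)$. These two paths must share a vertex, which is impossible.

Finally,~$p\in O_{\hat c}$ by the choice of~$\lambda$, while~$c\notin O_{\hat c}$ because~$L_{\hat c}(c)=h_t(c)$. This proves the first claim, and the second is symmetric.
\end{proof}

\subsection{A comparison with wedges}

The next lemma is a form of the maximum principle. It reflects the fact that~$\sigma_\beta$ is almost linear along an edge of~$\cT$ but grows at a definite rate away from it.

\begin{lemma}\label{lem:wedge}
Fix~$a>0$ and an edge~$\mu\lambda$ of~$\cT$. For all large~$\beta$, the following holds for all affine functions~$A$ and~$B$ with gradients~$\mu$ and~$\lambda$, and all~$p\in D$.
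\begin{enumerate}
\item[(a)] If~$h_\beta(p)>A(p)\geq B(p)+a$, then a path in~$\{h_\beta>\max(A,B)\}$ joins~$p$ to a positive corner.
\item[(b)] If~$h_\beta(p)<A(p)\leq B(p)-a$, then a path in~$\{h_\beta<\min(A,B)\}$ joins~$p$ to a negative corner.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove~(a); for~(b), exchange~$\max$ and~$\min$ and reverse the inequalities between functions. Let~$\eta=J^{-1}(\lambda-\mu)$. Choose~$X_0$ and~$r>0$ so that~$X_0\pm r\eta$ lie in the relative interior of~$C_\mu\cap C_\lambda$. For small~$\delta>0$, the points~$X=X_0+\delta(\mu-\lambda)$ and~$X\pm r\eta$ are interior to~$C_\mu$. We fix such a~$\delta$ with~$4\delta|\eta|^2k\ell<ra^2$, and set
\[
V(s)=\sigma_\beta(s)-\sigma_\beta(\mu)-X\cdot(s-\mu).
\]
Since~$\sigma_t(\lambda)-\sigma_t(\mu)=X_0\cdot(\lambda-\mu)$, Lemma~\ref{lem:tension} gives, for large~$\beta$,
\begin{equation}\label{eq:V}
V(s)\geq r\,|\eta\cdot(s-\mu)|\quad\text{for all }s\in N,\qquad V(\lambda)\leq2\delta|\eta|^2.
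\end{equation}
Write~$h=h_\beta$. It minimizes~$\int_DV(\nabla h)$ on~$\cH$, since this differs from~$E_\beta$ by a constant.

Let~$\Omega$ be the component of~$p$ in the subset~$\{h>\max(A,B)\}$ of~$\overline D$. On each side of~$D$, both~$h-A$ and~$h-B$ are non-decreasing towards the positive corner, because~$h=p_1p_2$ there and~$\mu,\lambda\in N$. So it suffices to show that~$\Omega$ meets~$\partial D$.

Suppose it does not. Then~$h=\max(A,B)$ on~$\partial\Omega$. For~$0<\theta\leq1$, replace~$h$ on~$\Omega$ by
\[
\max\big(A,\ (1-\theta)h+\theta B\big).
\]
This agrees with~$h$ on~$\partial\Omega$, so we obtain another element of~$\cH$. Its gradient is~$\mu$ on
\[
S=\Omega\cap\{(1-\theta)(h-A)<\theta(A-B)\},
\]
and it is~$(1-\theta)\nabla h+\theta\lambda$ almost everywhere on~$\Omega\setminus S$. The function~$V$ is convex and non-negative, and~$V(\mu)=0$. Hence the minimality of~$h$ and~\eqref{eq:V} give
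\begin{equation}\label{eq:gain}
r\int_S|\eta\cdot\nabla(h-A)|\leq\int_SV(\nabla h)\leq\theta\,V(\lambda)\,|\Omega\setminus S|.
\end{equation}

If~$A>B$ throughout~$\Omega$, take~$\theta=1$, so that~$S=\Omega$. By~\eqref{eq:gain},~$h-A$ is constant on the segments in~$\Omega$ parallel to~$\eta$. It vanishes on~$\partial\Omega$ and is positive in~$\Omega$, a contradiction.

Otherwise a path in~$\Omega$ leads from~$p$ to a point where~$A\leq B$. Choose~$\theta$ so small that~$h-A\geq\theta a$ on this path. For~$0<\tau<a$, the line~$\{A-B=\tau\}$ is parallel to~$\eta$ and meets the path. Follow this line from the path until it leaves~$\Omega$. Along the way~$h-A$ falls from at least~$\theta\tau$ to~$0$, and the points where it is below~$\theta\tau$ belong to~$S$. So the variation of~$h-A$ on the part of the line inside~$S$ is at least~$\theta\tau$. Since~$|\nabla(A-B)|=|\eta|$, Fubini's theorem gives
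\[
\int_S|\eta\cdot\nabla(h-A)|\geq\int_0^a\theta\tau\,d\tau=\frac{\theta a^2}{2}.
\]
With~\eqref{eq:V} and~\eqref{eq:gain}, this yields~$ra^2\leq4\delta|\eta|^2k\ell$, contrary to the choice of~$\delta$.
\end{proof}

\subsection{Flatness at positive temperature}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
For each corner~$c$ of~$D$ with~$\hat c\neq\mu$, let~$\lambda_c$ be the neighbor of~$\mu$ given by Lemma~\ref{lem:separation}. Choose~$a>0$ and a disc~$U\subset R_\mu$ around~$p$ on which~$|L_\mu-L_{\lambda_c}|\geq3a$ for all these~$c$. Since~$U$ is connected, the conclusion of Lemma~\ref{lem:separation} holds at every point of~$U$ with the same~$\lambda_c$. Let~$\beta$ be so large that~$|h_\beta-h_t|<a$ on~$\overline D$ and Lemma~\ref{lem:wedge} applies to each edge~$\mu\lambda_c$.

Suppose that~$h_\beta-L_\mu$ is not constant on~$U$. Then there are~$q_\pm\in U$ and a function~$A=L_\mu+b$, with~$|b|<a$, such that
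\[
h_\beta(q_+)>A(q_+),\qquad h_\beta(q_-)<A(q_-).
\]
For a positive corner~$c$ with~$\hat c\neq\mu$, apply Lemma~\ref{lem:wedge}(a) at~$q_+$ with~$B=L_{\lambda_c}+a$. The resulting path lies in~$\{h_\beta>B\}\subset\{h_t>L_{\lambda_c}\}$, so it cannot end at~$c$. Thus~$q_+$ is joined within~$\{h_\beta>A\}$ to the corner opposite~$c$. Likewise, for a negative corner~$c$ with~$\hat c\neq\mu$, the point~$q_-$ is joined within~$\{h_\beta<A\}$ to the corner opposite~$c$.

If~$\mu$ is not a corner of~$N$, then~$\{h_\beta>A\}$ connects the two positive corners and~$\{h_\beta<A\}$ connects the two negative corners. This is impossible for disjoint subsets of a rectangle.

If~$\mu=\hat c_0$ with~$c_0$ positive, take~$c$ opposite to~$c_0$ to obtain~$h_\beta(c_0)>A(c_0)$. But~$\nabla h_\beta\in N$ and~$\mu$ is a corner of~$N$, so~$h_\beta-A$ is monotone in each coordinate and attains its minimum at~$c_0$. This contradicts~$h_\beta(q_-)<A(q_-)$. The case of negative~$c_0$ is symmetric. Hence~$h_\beta$ is affine with gradient~$\mu$ on~$U$.

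For large~$\beta$, Lemma~\ref{lem:tension}(a) verifies the hypothesis of Theorem~\ref{thm:local}. The open set~$U$ misses the rough region, and therefore also its boundary. So~$U\subset R_{\beta,\mu}$, and the statement about local statistics follows.
\end{proof}

\begin{remark}\label{rem:regions}
The introduction of~\cite{BB24} describes~$R_\mu$ as the interior of the set of points that lie in~$R_{\beta,\mu}$ for all large~$\beta$. This agrees with Definition~\ref{def:regions}. By the proof above, that interior contains~$R_\mu$ and misses every other~$R_\lambda$. It then misses the tropical arctic curve as well, because by Lemma~\ref{lem:crossing} and Theorem~\ref{thm:arctic} every neighborhood of a point of that curve meets two different regions.
\end{remark}

\appendix

\section{Comparison of conventions}\label{app:dictionary}

Let~$(u,v)$,~$\bar h$,~$\tilde\mu$ and~$(x,y)$ denote the position, height, slope and tropical coordinates of~\cite{BB24}, and let~$\mu_0=(0,k)$. Our variables are
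\[
p=\big(k(1+\ell u),\,\ell(1+kv)\big),\qquad h=k\ell\,(1-\bar h),\qquad \mu=\mu_0-\tilde\mu,\qquad X=-(x,y).
\]
The Kirchhoff problem for the function~$f_t^*$ of that paper becomes~\eqref{eq:kirchhoff}, with~$f(\mu)=f_t^*(\tilde\mu)-f_t^*(\mu_0)$. Its action function~$F_t(\,\cdot\,;u,v)$ is~$F_p$, up to an additive constant. The number~$Z_\mu$ counts the simple zeros of~$dF_t$ on~$\partial C_\mu$, and~$\cV$ is the set of positions at which~$dF_t$ has a triple zero. So Definition~\ref{def:regions} is~\cite[Definition~3.8]{BB24}.

The identity~$h_t=L_\mu$ on~$R_\mu$ reads
\[
\bar h_t(u,v)=\Big(u+\frac1\ell,\,v+\frac1k\Big)\cdot(\tilde\mu-\mu_0)+\frac{f_t^*(\tilde\mu)-f_t^*(\mu_0)}{k\ell}+1
=\frac1{k\ell}\sum_{e\in\Gamma_{\tilde\mu}}dF_t(\eta(e);u,v)+1.
\]
Here~$\Gamma_{\tilde\mu}$ is the set of edges dual to a path from~$\tilde\mu$ to~$\mu_0$, and the sum telescopes because the slopes of~$F_t$ are differences of the functions~$L_\kappa$. This is the limit in~\cite[Theorem~1.1]{BB24}.

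If the vertex~$\mathrm v$ of the tropical curve is dual to the triangle~$T$, then~$\Psi(T)$ corresponds to
\[
(u,v)=\frac1{k\ell}\big(d_yf_t(\mathrm v),-d_xf_t(\mathrm v)\big)-\frac1{k\ell}(k,\ell)
=-\frac1{k\ell}\nabla f_t^*|_T-\frac1{k\ell}(k,\ell).
\]
The first expression is that of~\cite[Theorem~1.2]{BB24}. The second is that of~\cite[Theorem~1.5]{BB24}, except that the gradient is printed there with a plus sign. The case~$k=\ell=1$ shows that the minus sign is needed for the point to lie in the diamond. The segments of Theorem~\ref{thm:arctic} are the Clarke subdifferentials of~$f$ on the interior edges of~$\cT$, which gives the remaining assertion of that theorem.

\end{document}
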